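\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\OP}{\operatorname{\mathbf{Op}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Constants of motion and scattering matrices\\ on scattering manifolds}
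\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito and Nakamura, extending a theorem of Melrose and Zworski, proved that the
scattering matrix of a short range Schr\"odinger operator on an asymptotically
conic manifold is a Fourier integral operator associated to the classical
scattering map. We give a short proof under the same assumptions. The incoming
angular data of a classical trajectory are constants of motion. We quantize them
to time-independent operators whose commutators with the Hamiltonian are
controlled by Kato smoothness. A comparison of their values at $t=\pm\infty$
gives an Egorov theorem at each fixed energy, and the result follows from it.
\end{abstract}

\section{Introduction}

Let $M=M_c\cup M_\infty$ be a smooth manifold of dimension $n\geq2$, made of a
relatively compact part $M_c$ and an end $M_\infty\cong\R_+\times X$, which
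overlap inside $(0,1)\times X$. Here $X=\pa M$ is a closed manifold of dimension
$d=n-1$. There is no loss in taking $M$ connected. Points of the end are written
$(r,\theta)$, and the dual variables are $(\rho,\omega)$.

We work with the model of Ito and Nakamura \cite{IN1,IN3}. Fix a positive smooth
density $H(\theta)d\theta$ and a cometric $h=(h^{jk}(\theta))$ on $X$, and put
\[
q(\theta,\omega)=\frac12\sum_{j,k}h^{jk}(\theta)\omega_j\omega_k,\qquad
|\omega|=\sqrt{2q(\theta,\omega)}.
\]
Let $\cH=L^2(M,G\,dx)$, where the positive smooth density $G\,dx$ equals
$r^{n-1}H\,drd\theta$ for $r>1$. The Hamiltonian $P$ is a second order elliptic
operator, symmetric in $\cH$, which on the end reads
\[
P=-\frac12G^{-1}(\pa_r,\pa_\theta/r)\,G
\begin{pmatrix}a_1&a_2\\{}^ta_2&a_3\end{pmatrix}
\begin{pmatrix}\pa_r\\\pa_\theta/r\end{pmatrix}+V
\]
with real smooth coefficients.

\begin{ass}\label{ass}
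For some $\mu>0$, the functions
\[
r^{1+\mu}(a_1-1),\quad r^\mu a_2,\quad r^\mu(a_3-h),\quad r^{1+\mu}V
\]
and all their derivatives $(r\pa_r)^l\pa_\theta^\alpha$ are bounded on
$\{r\geq1\}$, in each chart of a finite atlas of $X$.
\end{ass}

We put $\delta=\min(\mu,1)$. The reference operator is $P_f=-\frac12\pa_r^2$ on
$\cH_f=L^2(\R\times X,H\,drd\theta)$. With $\cF$ the Fourier transform in $r$,
let $\cH_{f,\pm}$ consist of those $\varphi$ for which $\cF\varphi$ is supported
in $\{\pm\rho\geq0\}$. Take $\chi\in C^\infty(\R)$ equal to $0$ for $r\leq1/2$
and to $1$ for $r\geq1$, and define $\cI:\cH_f\to\cH$ by
$\cI\varphi=r^{-d/2}\chi(r)\varphi$. The following three facts from the basic
scattering theory of $P$ are taken as known.

\begin{itemize}
\item[(F1)] $P$ is essentially self-adjoint on $C_0^\infty(M)$. The wave
operators
\[
W_\pm=\slim_{t\to\pm\infty}e^{itP}\cI e^{-itP_f}
\]
exist and map $\cH_{f,\pm}$ unitarily onto $\cH_{ac}(P)$
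\cite[Theorems 1, 2]{IN1}. So $S=W_+^*W_-$ has the form
\[
(\cF S\varphi)(\rho,\cdot)=S(\rho^2/2)(\cF\varphi)(-\rho,\cdot),\qquad
\rho>0,\quad\varphi\in\cH_{f,-},
\]
where the scattering matrix $S(\lambda)$ is unitary on $L^2(X,H\,d\theta)$ for
almost every $\lambda>0$.

\item[(F2)] $P$ has no positive eigenvalue \cite{IS}. For $\sigma>1/2$ and a
compact interval $I\subset\R_+$, the operators
$\jap r^{-\sigma}(P-\lambda\mp i\varepsilon)^{-1}\jap r^{-\sigma}$ converge as
$\varepsilon\downarrow0$, uniformly in $\lambda\in I$ \cite[Theorem 6]{IN1}. By
Kato's theory (\cite{Ka}, \cite[Theorem XIII.30]{RS}) it follows that
\begin{equation}\label{eq:kato}
\int_\R\norm{\jap r^{-\sigma}e^{-itP}u}^2dt\leq C\norm u^2
\qquad\text{if } u=1_I(P)u.
\end{equation}

\item[(F3)] With $T=P\cI-\cI P_f$ and
$F_\pm(\lambda)\varphi=(2\lambda)^{-1/4}(\cF\varphi)(\pm\sqrt{2\lambda},\cdot)$,
\[
S(\lambda)=-2\pi iF_+(\lambda)
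\bigl(\cI^*T-T^*(P-\lambda-i0)^{-1}T\bigr)F_-(\lambda)^*
\]
as a form on $C^\infty(X)$ \cite[(4.1)]{IN1}.
\end{itemize}

The only role of (F3) is to define $S(\lambda)$ for every $\lambda>0$. The
coefficients of $T$ decay like $r^{-1-\delta}$, so the form is continuous in
$\lambda$ by (F2). Thus $S(\lambda)$ is a weakly continuous family of
contractions.

The classical Hamiltonian is
\[
p=\frac12\Bigl(a_1\rho^2+\frac{2\rho\,a_2\cdot\omega}{r}
+\frac{\omega\cdot a_3\omega}{r^2}\Bigr)+V .
\]
Let $\lambda>0$ and let $|\omega_-|$ be large. We shall see that exactly one
orbit of $H_p$ satisfies $r\to\infty$ and
$(\rho,\theta,\omega)\to(-\sqrt{2\lambda},\theta_-,\omega_-)$ as $t\to-\infty$,
and that $(\theta,\omega)$ has a limit $(\theta_+,\omega_+)$ along it as
$t\to+\infty$. The classical scattering map is
$s(\lambda):(\theta_-,\omega_-)\mapsto(\theta_+,\omega_+)$.

Our purpose is to reprove the following three theorems of \cite{IN3}. The third
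is the main one, and it is stated in the precise form of
\cite[Theorem 6.5]{IN3}.

\begin{thm}\label{thm:WF}
Under Assumption~\ref{ass},
$\WF(S(\lambda)u)=\exp(\pi H_{\sqrt{2q}})\WF(u)$ for all $\lambda>0$ and
$u\in L^2(X)$.
\end{thm}

\begin{thm}\label{thm:MZ}
If Assumption~\ref{ass} holds with $\mu=1$, then every $S(\lambda)$,
$\lambda>0$, is a Fourier integral operator (FIO) of order $0$ associated to
$\exp(\pi H_{\sqrt{2q}})$.
\end{thm}

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold with any $\mu>0$, and let $\lambda>0$. Then
$s(\lambda)$ is an asymptotically homogeneous canonical transform, asymptotic to
$\exp(\pi H_{\sqrt{2q}})$ at the rate $\mu$, and $S(\lambda)$ is an FIO of order
$0$ associated to $s(\lambda)$.
\end{thm}

The terms are understood as follows. Write $S^m=S^m_{1,0}(T^*X)$, and let
$\Psi^m$ be the corresponding class of operators. Principal symbols are taken in
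$S^m/S^{m-1}$. A canonical diffeomorphism $\kappa$ between neighborhoods of
infinity in $T^*X$ is \emph{asymptotic at the rate $\mu$} to a homogeneous one
$\kappa_0$ if, near infinity,
\begin{equation}\label{eq:ah}
a\circ\kappa^{\pm1}-a\circ\kappa_0^{\pm1}\in S^{m-\mu}
\qquad\text{for all } m\in\R,\ a\in S^m.
\end{equation}
In coordinates, the $\theta$-components of $\kappa-\kappa_0$ are then symbols of
order $-\mu$, and the $\omega$-components are symbols of order $1-\mu$. An
operator with kernel $u$ is an \emph{FIO of order $0$ associated to $\kappa$} if
\begin{equation}\label{eq:fio}
A_1\cdots A_Nu\in B_2^{-d/2,\infty}(X\times X)
\end{equation}
whenever $N\geq0$ and each $A_j\in\Psi^1(X\times X)$ has a principal symbol,
classical or not, which vanishes on
\[
\Lambda_\kappa=\{(x,\xi,y,-\eta)\mid(x,\xi)=\kappa(y,\eta)\}.
\]
The Besov space in \eqref{eq:fio} is defined locally by the bound
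$\int_{|\Xi|\leq t}|\hat u(\Xi)|^2d\Xi\leq Ct^d$ for $t\geq1$. For homogeneous
$\kappa$ this is H\"ormander's definition \cite[Section 25.1]{Ho}. Its extension
to asymptotically homogeneous maps is due to \cite{IN2}.

All three theorems will be deduced from one statement at fixed energy.

\begin{thm}\label{thm:egorov}
Let Assumption~\ref{ass} hold and let $\lambda>0$. Then $S(\lambda)$ is unitary,
it is an isomorphism of every Sobolev space $H^m(X)$, and
$S(\lambda)\Psi^mS(\lambda)^{-1}=\Psi^m$. If $A\in\Psi^m$ has principal symbol
$a$, then $S(\lambda)AS(\lambda)^{-1}$ has principal symbol
$a\circ s(\lambda)^{-1}$.
\end{thm}

The idea of the proof is to use a conservation law. For a symbol $a$ on $T^*X$,
the quantity $a(\theta_-,\omega_-)$ is constant along each orbit, and hence it
defines a function $b$ on phase space with $H_pb=0$. An orbit with large angular
momentum never enters $M_c$, and $b$ turns out to be a symbol. After finitely
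many corrections, its quantization $\widehat b$ has a commutator with $P$ of size
$r^{-1-\delta}$ and of very low order in $\omega$. By \eqref{eq:kato},
$\widehat b$ is then almost conserved from $t=-\infty$ to $t=+\infty$. At these
two times it acts as $\Op(a)$ and, to leading order, as
$\Op(a\circ s(\lambda)^{-1})$.

For scattering metrics, Theorem~\ref{thm:MZ} is due to Melrose and Zworski
\cite{MZ}, who constructed the Poisson operator by means of Legendre
distributions. Vasy \cite{Va} simplified that construction. Both papers assume
expansions of the coefficients at infinity. Among later results of this type are
\cite{Na} for long range perturbations on $\R^n$, \cite{HJ} for the
time-dependent Schr\"odinger operator, and \cite{CW} for differential forms.

The closest work is \cite{IN3}. From it we take the plan of proving an Egorov
theorem and then its converse, the symbol estimates in $(r,\rho,\theta,\omega)$,
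and the solution of the conic flow, in which our variable $\tau$ already appears.
The converse, proved in Appendix~\ref{app}, is a variant of the Beals type
characterization in \cite{IN2}; the principle goes back to \cite{Be,DS}.
Quantizing a constant of motion is an old device in the propagation of
singularities (see, for instance, \cite{Ni}).

The simplification lies in the Egorov theorem. In \cite{IN3} it is obtained from
a semiclassical Heisenberg equation, solved uniformly in time with moving
cutoffs. That requires a microlocal decay estimate for $e^{-itP}$, proved with
the sharp G{\aa}rding inequality. It also requires Egorov theorems for the wave
operators and an inverse of these, and a final restriction of an FIO to a fixed
energy. None of these steps occurs here, and no parametrix is constructed for a
propagator or a Poisson operator. What remains is an ordinary differential
equation with integrable coefficients and one commutator expansion. No result of
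\cite{IN2,IN3,MZ,Va} is used: beyond (F1)--(F3) we need only textbook
pseudodifferential calculus.

Section~\ref{sec:cl} treats the classical flow, and Section~\ref{sec:q} the
commutator. Theorem~\ref{thm:egorov} is proved in Section~\ref{sec:eg}, and
Theorems~\ref{thm:WF}--\ref{thm:main} in Section~\ref{sec:pf}.

We write $D=-i\pa$ and $\jap t=(1+t^2)^{1/2}$. On $M$, the weight $\jap r$ is
extended from $\{r\geq1\}$ as a positive smooth function. The Hamilton vector
field of $f(x,\xi)$ is $H_f=\pa_\xi f\cdot\pa_x-\pa_xf\cdot\pa_\xi$, and
$\mathcal B(\cdot,\cdot)$ denotes a space of bounded operators. Results in
\cite{IN1,IN3} are numbered as in the arXiv versions.

\section{Classical flow and transport equations}\label{sec:cl}

Fix a compact interval $I\subset\R_+$ of positive length. Choose
$\zeta\in C_0^\infty(\R_+)$ with $\zeta(k)=1$ for $k^2/2\in I$, and a compact
interval $K\subset\R_+$ whose interior contains $\supp\zeta$.

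\subsection{Coordinates and symbol classes}

Where $\omega\neq0$, we replace $(r,\rho)$ by
\[
\tau=\frac{r\rho}{|\omega|},\quad
k=\Bigl(\rho^2+\frac{|\omega|^2}{r^2}\Bigr)^{1/2},
\qquad\text{so that}\qquad
r=\frac{|\omega|\jap\tau}{k},\quad\rho=\frac{k\tau}{\jap\tau}.
\]
We work on the region
\[
\Gamma=\R_\tau\times Y,\qquad
Y=\{(k,\theta,\omega)\mid k\in K,\ |\omega|\geq R\},
\]
where $R\geq1$ is so large that $r>2$ on $\Gamma$. It is a closed subset of
$T^*(\R\times X)$, on which $\rho$ and $|\omega|/r$ are bounded. Let $S^{m,l}$ be
the space of smooth functions on $\Gamma$ with
\[
|\pa_\tau^i\pa_k^j\pa_\theta^\alpha\pa_\omega^\beta b|
\leq C_{ij\alpha\beta}|\omega|^{m-|\beta|}\jap\tau^{l-i}.
\]
Let $\cV^{m,l}$ be the space of vector fields whose coefficients in the frame
$\jap\tau\pa_\tau$, $\pa_k$, $\pa_\theta$, $|\omega|\pa_\omega$ belong to
$S^{m,l}$.

We may equally use the frame $r\pa_r$, $\pa_\rho$, $\pa_\theta$,
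$|\omega|\pa_\omega$ of the original coordinates. Indeed,
\[
r\pa_r=\frac{\tau}{\jap\tau}\,\jap\tau\pa_\tau-\frac{k}{\jap\tau^2}\,\pa_k,
\qquad
\pa_\rho=\frac1k\,\jap\tau\pa_\tau+\frac{\tau}{\jap\tau}\,\pa_k,
\]
and this matrix has entries in $S^{0,0}$ and determinant $1$. If $\Theta$ is one
of the angular fields, its versions at fixed $(\tau,k)$ and at fixed $(r,\rho)$
differ by $(\Theta\log|\omega|)\,r\pa_r$. Consequently $b\in S^{m,l}$ if and only
if, in the original coordinates,
\begin{equation}\label{eq:sym}
|\pa_r^i\pa_\rho^j\pa_\theta^\alpha\pa_\omega^\beta b|
\leq C_{ij\alpha\beta}\,r^{-i}|\omega|^{m-|\beta|}(r/|\omega|)^l .
\end{equation}
Since $r^{-1}\in S^{-1,-1}$, we also see that
\begin{equation}\label{eq:ham}
f\in S^{m,l}\quad\Longrightarrow\quad H_f\in\cV^{m-1,l}.
\end{equation}

\subsection{The Hamilton flow and the scattering map}

\begin{lem}\label{lem:nf}
If $R$ is large, then on $\Gamma$
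\[
H_p=c\,(\pa_\tau+Z_0+Z_1),\qquad Z_0=\jap\tau^{-2}H_{\sqrt{2q}},
\]
where $c>0$, $c^{\pm1}\in S^{\mp1,0}$, and $Z_1\in\cV^{-\mu,-1-\mu}$ has no
$\pa_\tau$-component.
\end{lem}

\begin{proof}
By Assumption~\ref{ass} and \eqref{eq:sym},
\begin{equation}\label{eq:v}
v:=p-k^2/2\in S^{-\mu,-1-\mu}.
\end{equation}
The Hamilton flow of $k^2/2=\rho^2/2+q/r^2$ preserves $k$ and $|\omega|$. Along
it, $(r\rho)^{\cdot}=k^2$, and $(\theta,\omega)$ has the velocity
$r^{-2}|\omega|H_{\sqrt{2q}}$. Hence
\[
H_{k^2/2}=c_0(\pa_\tau+Z_0),\qquad c_0=k^2/|\omega|.
\]
By \eqref{eq:ham}, $H_v=c_1\pa_\tau+Z'$, where $c_1\in S^{-1-\mu,-\mu}$ and
$Z'\in\cV^{-1-\mu,-1-\mu}$ has no $\pa_\tau$-component. For large $R$ we have
$|c_1|\leq c_0/2$. Take $c=c_0+c_1$ and $Z_1=c^{-1}(Z'-c_1Z_0)$.
\end{proof}

Fix such an $R$. Choose $\vartheta(k,|\omega|)\in S^{0,0}$ vanishing near
$\pa Y$, and equal to $1$ when $|\omega|\geq2R$ and $k$ lies in a fixed
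neighborhood of $\supp\zeta$. Then $Z=Z_0+\vartheta Z_1\in\cV^{0,-1-\delta}$ is a
$\tau$-dependent vector field on $Y$, tangent to $\pa Y$. Let
$\Phi_{\tau,\tau'}$ be its flow from time $\tau'$ to time $\tau$. We write
$S^m(Y)$ for the $\tau$-independent elements of $S^{m,0}$.

\begin{lem}\label{lem:flow}
The diffeomorphisms $\Phi_{\tau,\tau'}$ extend to
$\tau,\tau'\in[-\infty,\infty]$, continuously in the $C^\infty$ topology.
Composition with them is bounded on $S^m(Y)$, uniformly in $\tau,\tau'$. Along a
trajectory, $|\omega|$ changes by a bounded factor and $k$ changes by
$O(|\omega|^{-\mu})$.
\end{lem}

\begin{proof}
Use $\ell=\log|\omega|$ to identify $Y$ with
$K\times[\log R,\infty)\times S^*X$. Then $S^m(Y)$ consists of the functions
whose derivatives of all orders are $O(e^{m\ell})$, while $Z$ and all its
$Y$-derivatives are $O(\jap\tau^{-1-\delta})$. With
$\int_0^\tau\jap t^{-1-\delta/2}dt$ as the new time, we have an ordinary
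differential equation on a compact time interval, whose right side is continuous
and bounded together with all its $Y$-derivatives. Its flow moves $\ell$ by a
bounded amount, and has bounded derivatives of every positive order by
Gronwall's inequality. This proves all claims but the last, which holds because
$Z_0k=0$.
\end{proof}

It follows that for large $R_1$, a trajectory which has $k\in\supp\zeta$ and
$|\omega|\geq R_1$ at $\tau=-\infty$, or at $\tau=+\infty$, stays in the interior
of $\{\vartheta=1\}$. It is therefore an orbit of $H_p$. On it $c^{\pm1}$ are
bounded, so $\tau\to\pm\infty$ corresponds to $t\to\pm\infty$. By \eqref{eq:v}
and the conservation of $p$, the two limits of $k$ both equal $\sqrt{2p}$. Put
\[
\Omega=\{(\theta,\omega)\in T^*X\mid|\omega|\geq R_1\}.
\]
The map $s(\lambda)$ of the introduction is thus well defined on $\Omega$ for
$\lambda\in I$, and
\begin{equation}\label{eq:s}
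\Phi_{\infty,-\infty}(\sqrt{2\lambda},z)=(\sqrt{2\lambda},s(\lambda)z),
\qquad z\in\Omega.
\end{equation}
Running the flow backwards shows that it is a diffeomorphism onto a neighborhood
of infinity.

\begin{lem}\label{lem:s}
For $\lambda\in I$, the map $s(\lambda)$ is canonical, and it is asymptotic to
$\exp(\pi H_{\sqrt{2q}})$ at the rate $\mu$.
\end{lem}

\begin{proof}
The maps $\iota_\tau(z)=(\tau,\Phi_{\tau,-\infty}(\sqrt{2\lambda},z))$ take
$\Omega$ into $\{p=\lambda\}$, and $\pa_\tau\iota_\tau$ is parallel to $H_p$. By
Cartan's formula, $\iota_\tau^*(d\rho\wedge dr+d\omega\wedge d\theta)$ does not
depend on $\tau$. When $\tau$ and $p$ are fixed we have $k\,dk=-dv$, and so
\[
\iota_\tau^*(d\rho\wedge dr)
=\iota_\tau^*(\tau k^{-1}dk\wedge d|\omega|)
=-\iota_\tau^*(\tau k^{-2}dv\wedge d|\omega|)=O(\jap\tau^{-\mu})
\]
at each $z$. Letting $\tau\to\pm\infty$, we find that $s(\lambda)$ preserves
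$d\omega\wedge d\theta$.

Let $\Phi^0$ be the flow of $Z_0$. As $\int_\R\jap\tau^{-2}d\tau=\pi$, the map
$\Phi^0_{\infty,-\infty}$ acts on $(\theta,\omega)$ as
$\exp(\pi H_{\sqrt{2q}})$. For $a\in S^m(Y)$, differentiation of
$a\circ\Phi^0_{\infty,\tau}\circ\Phi_{\tau,-\infty}$ in $\tau$ gives
\[
a\circ\Phi_{\infty,-\infty}-a\circ\Phi^0_{\infty,-\infty}
=\int_\R\bigl(\vartheta Z_1(a\circ\Phi^0_{\infty,\tau})\bigr)
\circ\Phi_{\tau,-\infty}\,d\tau\in S^{m-\mu}(Y).
\]
The same holds with $\infty$ and $-\infty$ exchanged. This is \eqref{eq:ah}.
\end{proof}

\subsection{The transport equation}

Let $\Gamma_*\subset\Gamma$ be the union of the trajectories that start in
$\supp\zeta\times\Omega$ at $\tau=-\infty$. It is closed and lies in the interior
of $\Gamma$. Let $S_*^{m,l}$ consist of the elements of $S^{m,l}$ supported in
$\Gamma_*$; we extend them by zero to $T^*(\R\times X)$. Let $S^m_\Omega$ consist
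of the elements of $S^m$ supported in $\Omega$.

\begin{lem}\label{lem:tr}
Let $a\in S^m_\Omega$ and $f\in S_*^{m-1,-1-\delta}$, and write $\zeta a$ for
$\zeta(k)a(\theta,\omega)$. Then
\begin{equation}\label{eq:tr}
b(\tau,y)=(\zeta a)(\Phi_{-\infty,\tau}y)
+\int_{-\infty}^\tau(c^{-1}f)(\tau',\Phi_{\tau',\tau}y)\,d\tau'
\end{equation}
solves $H_pb=f$. We have $b\in S_*^{m,0}$ and $\pa_\tau b\in S^{m,-1-\delta}$,
with continuous dependence on $(a,f)$. In particular, the limits
$b_\pm=b(\pm\infty,\cdot)$ exist in $S^m(Y)$, and $b_-=\zeta a$.
\end{lem}

\begin{proof}
The function $b$ is supported in $\Gamma_*$ and satisfies
$\pa_\tau b=c^{-1}f-Zb$. Since $\vartheta=1$ on $\Gamma_*$, this says $H_pb=f$.
As $c^{-1}f\in S^{m,-1-\delta}$, Lemma~\ref{lem:flow} shows that $b(\tau,\cdot)$
is bounded in $S^m(Y)$. The equation then gives
$\pa_\tau^ib=O(\jap\tau^{-\delta-i})$ in $S^m(Y)$ for $i\geq1$, by induction on
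$i$.
\end{proof}

\section{Quantization and commutators}\label{sec:q}

\subsection{Quantization}

We quantize first in $(\theta,\omega)$ and then in $(r,\rho)$. In each step the
calculus is the standard one \cite[Chapter 18]{Ho}, and all remainders depend
continuously on the symbols.

Take a partition of unity $\sum\psi_\alpha^2=1$ subordinate to charts of $X$, and
put $\Op(a)=\sum\psi_\alpha\,a(\theta,D_\theta)\,\psi_\alpha$, with the left
quantization in each chart. Differential operators correspond to symbols
polynomial in $\omega$. For $a\in S^m$ and $a'\in S^{m'}$,
\begin{equation}\label{eq:star}
\Op(a)\Op(a')-\sum_{l<J}\Op(a\mathbin{\#_l}a')\in\Psi^{m+m'-J}.
\end{equation}
Here $\#_l$ is a bidifferential operator on $T^*X$, homogeneous of degree $-l$ in
$\omega$, with $a\mathbin{\#_0}a'=aa'$ and
$i(a\mathbin{\#_1}a'-a'\mathbin{\#_1}a)=H_aa'$.

Next, let $\Sigma^l$ be the class of functions $\mathsf b(r,\rho)$, with values
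in the bounded operators between two Sobolev spaces on $X$, such that
\[
\norm{\pa_r^i\pa_\rho^j\mathsf b}\leq C_{ij\nu}\jap r^{l-i}\jap\rho^{-\nu}
\qquad\text{for all } i,j,\nu.
\]
We need two properties of the left quantization $\mathsf b(r,D_r)$ in one
variable. Their proofs are the same as for scalar symbols.
\begin{itemize}
\item[(a)] $\jap r^{l_1}\mathsf b(r,D_r)\jap r^{l_2}$ is $L^2$-bounded if
$l+l_1+l_2\leq0$.
\item[(b)] Suppose that one of $\mathsf b_1,\mathsf b_2$ is in $\Sigma^l$, and
that the other is a polynomial in $\rho$ whose operator-valued coefficients are
symbols of order $l'$ in $r$. Then $\mathsf b_1(r,D_r)\mathsf b_2(r,D_r)$ has the
symbol $\sum_{j<J}\frac1{j!}\pa_\rho^j\mathsf b_1\,D_r^j\mathsf b_2$ modulo
$\Sigma^{l+l'-J}$.
\end{itemize}

For a symbol $b(r,\rho,\theta,\omega)$ we put
\[
\mathsf b(r,\rho)=\Op(b(r,\rho,\cdot)),\qquad
\OP(b)=\mathsf b(r,D_r),\qquad \widehat b=\cI\OP(b)\cI^*.
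\]
From now on $\sigma=(1+\delta)/2$. Errors, on $\cH$ or on $\cH_f$, are measured
in the norm
\[
\norm E_\sigma=\norm{\jap r^\sigma E\jap r^\sigma}.
\]
If $f\in S_*^{-2,-1-\delta}$, then \eqref{eq:sym} and $\delta\leq1$ show that
$\mathsf f\in\Sigma^{-1-\delta}$, with values in $\mathcal B(L^2,L^2)$. By (a),
\begin{equation}\label{eq:err}
f\mapsto\norm{\widehat f\,}_\sigma
\quad\text{is a continuous seminorm on } S_*^{-2,-1-\delta}.
\end{equation}

\subsection{The commutator with the Hamiltonian}

Commutators with $P$ are understood as forms on $C_0^\infty(M)$.

\begin{lem}\label{lem:com}
For each integer $N\geq0$ there is a differential operator $L$ on $\Gamma$,
continuous from $S^{m,0}$ to $S^{m-2,-1-\delta}$ for every $m$, such that
\[
b\mapsto\bigl\|\,i[P,\widehat b\,]-\cI\OP(H_pb+Lb)\cI^*\bigr\|_\sigma
\]
is a continuous seminorm on $S_*^{N,0}$.
\end{lem}

\begin{proof}
Call an operator negligible if its norm $\norm\cdot_\sigma$ is bounded by a
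continuous seminorm of $b\in S_*^{N,0}$. Put $J=N+2$.

\smallskip\noindent\textbf{Step 1.}
We move to the cylinder. For $r>1$,
\[
r^{d/2}Pr^{-d/2}=-\frac12\Bigl(\pa_r+\frac d{2r},\ \frac1{rH}\pa_\theta H\Bigr)
\begin{pmatrix}a_1&a_2\\{}^ta_2&a_3\end{pmatrix}
\begin{pmatrix}\pa_r-\frac d{2r}\\\pa_\theta/r\end{pmatrix}+V.
\]
The two terms proportional to $a_1r^{-1}\pa_r$ cancel. So this operator is
$\OP(p+e)$ with $e=e_1\rho+e_2\cdot\omega+e_3$, where $e_1$ is a symbol of order
$-1-\delta$ in $r$, and $e_2,e_3$ are symbols of order $-2$. Put
\[
w=\chi(r/2)(p+e-\rho^2/2),\qquad\widetilde P=P_f+\OP(w).
\]
Then $w$ is a polynomial of degree two in $(\rho,\omega)$ whose coefficients are
symbols of order $-1-\delta$ in $r$. On $\Gamma$ we have
\begin{equation}\label{eq:w}
w\in S^{0,-1-\delta},\qquad e\in S^{-1,-1-\delta}.
\end{equation}

On $\supp b$ we have $|\omega|^N\leq Cr^J|\omega|^{-2}$. Hence
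$\mathsf b\in\Sigma^J$, with values in $\mathcal B(H^{-2},L^2)$ and in
$\mathcal B(L^2,H^2)$, and (b) applies to its products with second order
differential operators. Now $P\cI-\cI\widetilde P$ and
$\cI^*P-\widetilde P\cI^*$ are such operators, with coefficients supported in
$\{1/2\leq r\leq2\}$, where $b=0$. By (b) and (a), their products with $\OP(b)$
are negligible. It therefore suffices to compute $i[\widetilde P,\OP(b)]$.

\smallskip\noindent\textbf{Step 2.}
We have $i[P_f,\OP(b)]=\OP(\rho\pa_rb-\frac i2\pa_r^2b)$ exactly. Expand the two
products in $i[\OP(w),\OP(b)]$ to $J$ terms by (b). The remainders are in
$\Sigma^{-1-\delta}$, with values in $\mathcal B(L^2,L^2)$, and are negligible.
Then expand each term to order $J$ by \eqref{eq:star}. For bounded $\rho$, the
symbol $w(r,\rho,\cdot)$ is $O(r^{-1-\delta})$ in $S^2$ and $b(r,\rho,\cdot)$ is
$O(1)$ in $S^N$. The same holds for their $\rho$-derivatives, and each
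$r$-derivative gains $r^{-1}$. As $N+2-J=0$, these remainders are negligible too.
Up to negligible terms, $i[\widetilde P,\OP(b)]$ thus has the symbol
\[
\rho\pa_rb-\frac i2\pa_r^2b+\sum_{j,l<J}\frac i{j!}
\bigl(\pa_\rho^jw\mathbin{\#_l}D_r^jb-\pa_\rho^jb\mathbin{\#_l}D_r^jw\bigr).
\]
The term with $j=l=0$ vanishes. Those with $j+l=1$ add up to $H_wb$, and
$\rho\pa_rb+H_wb=H_pb+H_eb$. Define $Lb$ as the sum of $H_eb$,
$-\frac i2\pa_r^2b$ and the terms with $j+l\geq2$.

If $b\in S^{m,0}$, then $H_eb\in S^{m-2,-1-\delta}$ by \eqref{eq:ham} and
\eqref{eq:w}, and $\pa_r^2b\in S^{m-2,-2}$. The term with indices $(j,l)$ lies in
$S^{m-j-l,-1-\delta}$ by \eqref{eq:sym} and \eqref{eq:w}. So $L$ has the stated
mapping property.
\end{proof}

\section{Egorov theorem at fixed energy}\label{sec:eg}

Fix an integer $N\geq0$ and take $L$ from Lemma~\ref{lem:com}. Given
$a\in S^m_\Omega$, use Lemma~\ref{lem:tr} to solve successively
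\begin{alignat*}{2}
H_pb_0&=0,&\qquad (b_0)_-&=\zeta a,\\
H_pb_j&=-Lb_{j-1},&(b_j)_-&=0\qquad(1\leq j\leq N).
\end{alignat*}
Then $b_j\in S_*^{m-j,0}$, and $b=b_0+\dots+b_N$ satisfies
\begin{equation}\label{eq:b}
H_pb+Lb=Lb_N\in S_*^{m-N-2,-1-\delta},\qquad b_-=\zeta a.
\end{equation}
For $\lambda\in I$ put $\cT_\lambda a=b_+(\sqrt{2\lambda},\cdot)$. The
construction is linear in $a$ and does not depend on $m$. For every $m$, the map
$\cT_\lambda:S^m_\Omega\to S^m$ is continuous, uniformly in $\lambda\in I$. By
\eqref{eq:s} and \eqref{eq:tr}, the contribution of $b_0$ is
$a\circ s(\lambda)^{-1}$, extended by zero. Hence
\begin{equation}\label{eq:T}
\cT_\lambda a-a\circ s(\lambda)^{-1}\in S^{m-1},
\end{equation}
again uniformly in $\lambda$. We have to estimate
\[
E_\lambda(a)=\Op(\cT_\lambda a)S(\lambda)-S(\lambda)\Op(a).
\]

\begin{lem}\label{lem:key}
There is a continuous seminorm $|\cdot|_N$ on $S^N_\Omega$ such that
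\[
\norm{E_\lambda(a)}_{L^2\to L^2}\leq|a|_N
\]
for all $\lambda\in I$ and all $a\in C_0^\infty(T^*X)$ supported in $\Omega$.
\end{lem}

\begin{proof}
By \eqref{eq:tr}, and because $L$ is local, $b$ is supported on the trajectories
that start in $\supp(\zeta a)$. So $|\omega|$ is bounded on $\supp b$, and
$\widehat b$ is a bounded operator. Lemma~\ref{lem:com}, \eqref{eq:err} and
\eqref{eq:b} with $m=N$ show that $\norm{[P,\widehat b\,]}_\sigma$ is at most a
continuous seminorm of $a\in S^N_\Omega$.

We first find the asymptotic values of $\widehat b$. Let $\cH_\pm^I$ be the range
of $1_I(P_f)$ in $\cH_{f,\pm}$. Let $B_\pm$ act on it as the Fourier multiplier
with the operator-valued symbol $\Op(b_\pm(|\rho|,\cdot))$. For
$\pm\rho\in\supp\zeta$ and $|\omega|\geq R$ bounded, we have $\pm\tau\geq r/C$
and $k=|\rho|+O(r^{-2})$ as $r\to\infty$. Since
$\pa_\tau b\in S^{N,-1-\delta}$, the function
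\[
\bigl(b-\chi(r)\,b_\pm(|\rho|,\theta,\omega)\bigr)\zeta(\pm\rho)
\]
therefore defines an element of $\Sigma^{-\delta}$. If $\varphi\in\cH^I_\pm$, the
norm of the free wave $e^{-itP_f}\varphi$ on any set $\{r\leq C\}$ tends to zero
as $t\to\pm\infty$. Hence $\jap r^{-\delta}$, $1-\chi$ and $1-\cI^*\cI$ all
annihilate this wave in the limit, and (a) gives
\[
\OP(b)e^{-itP_f}\varphi-e^{-itP_f}B_\pm\varphi\to0 .
\]
As $e^{-itP}W_\pm\varphi-\cI e^{-itP_f}\varphi\to0$, we conclude that
\begin{equation}\label{eq:lim}
\lim_{t\to\pm\infty}
\bigl(\widehat b\,e^{-itP}W_\pm\varphi,\,e^{-itP}W_\pm\varphi'\bigr)
=(B_\pm\varphi,\varphi'),\qquad\varphi,\varphi'\in\cH_\pm^I.
\end{equation}

Now let $\varphi\in\cH^I_-$ and $\varphi'\in\cH^I_+$. By (F1) we may put
\[
u=W_-\varphi=W_+S\varphi,\qquad u'=W_+\varphi'=W_-S^*\varphi'.
\]
Both vectors lie in the range of $1_I(P)$. The commutator $[P,\widehat b\,]$ is
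bounded and $C_0^\infty(M)$ is a core for $P$, so we can differentiate
$(\widehat b\,e^{-itP}u,e^{-itP}u')$ in $t$. With \eqref{eq:lim} this yields
\[
\bigl((B_+S-SB_-)\varphi,\varphi'\bigr)
=\int_\R\bigl(i[P,\widehat b\,]e^{-itP}u,\,e^{-itP}u'\bigr)\,dt .
\]
By \eqref{eq:kato} and the Cauchy--Schwarz inequality, the integral is at most
$C\norm{[P,\widehat b\,]}_\sigma\norm\varphi\norm{\varphi'}$ in absolute value.
The operator $B_+S-SB_-:\cH^I_-\to\cH^I_+$ is the direct integral of the
$E_\lambda(a)$, so its norm is the essential supremum of $\norm{E_\lambda(a)}$
over $I$. This proves the estimate for almost every $\lambda\in I$. It extends to
all $\lambda\in I$ because $E_\lambda(a)$ is weakly continuous in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:egorov}]
As $I$ is arbitrary, we may take $\lambda\in I$. Split $a\in S^m_\Omega$ by a
dyadic partition of unity in $|\omega|$ as $a=\sum_{\nu\geq0}a^{(\nu)}$. For every
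real $m'$ we have $a^{(\nu)}=O(2^{\nu(m-m')})$ in $S^{m'}$. Choose $N>m$. Then the
series converges in $S^N$, so $E_\lambda(a)=\sum E_\lambda(a^{(\nu)})$ as a map
from $C^\infty(X)$ to $\mathcal D'(X)$. Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:dy}
\norm{E_\lambda(a^{(\nu)})}_{L^2\to L^2}\leq C2^{\nu(m-N)}.
\end{equation}
In particular $E_\lambda(a)$ is bounded on $L^2$, uniformly in $\lambda\in I$.

\smallskip\noindent\textbf{Step 1.}
Let $m>0$ and $a=|\omega|^m$ near infinity. By \eqref{eq:T}, $\cT_\lambda a$ is
elliptic of order $m$, uniformly in $\lambda$. For $u\in C^\infty(X)$,
\begin{align*}
\Op(\cT_\lambda a)S(\lambda)u&=S(\lambda)\Op(a)u+E_\lambda(a)u,\\
\Op(a)^*S(\lambda)^*u&=S(\lambda)^*\Op(\cT_\lambda a)^*u-E_\lambda(a)^*u .
\end{align*}
By elliptic regularity, $S(\lambda)$ and $S(\lambda)^*$ are bounded on $H^m$,
uniformly in $\lambda\in I$. By duality they are also bounded on $H^{-m}$. For
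smooth $u$, the weakly continuous functions $S(\lambda)u$ and $S(\lambda)^*u$ of
$\lambda$ now stay in a compact subset of $L^2$, so they are norm continuous.
Hence $S(\lambda)$ is unitary for every $\lambda\in I$, and it is an isomorphism
of each Sobolev space.

\smallskip\noindent\textbf{Step 2.}
Let $a\in S^m_\Omega$ be arbitrary and let $l>0$. Both $a^{(\nu)}$ and
$\cT_\lambda a^{(\nu)}$ are $O(2^{\nu(m+4l)})$ in $S^{-4l}$. By Step~1,
\[
\norm{E_\lambda(a^{(\nu)})}_{H^{-2l}\to H^{2l}}\leq C2^{\nu(m+4l)}.
\]
Interpolation with \eqref{eq:dy} gives
\[
\norm{E_\lambda(a^{(\nu)})}_{H^{-l}\to H^{l}}\leq C2^{\nu(m+2l-N/2)},
\]
which is summable if we also choose $N>2m+4l$. In view of \eqref{eq:T},
\[
S(\lambda)\Op(a)S(\lambda)^{-1}-\Op(a\circ s(\lambda)^{-1})
\in\Psi^{m-1}+\mathcal B(H^{-l},H^l).
\]
The left side depends on neither $N$ nor $l$. For any real $m'$,
\begin{equation}\label{eq:cap}
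\bigcap_{l>0}\bigl(\Psi^{m'}+\mathcal B(H^{-l},H^l)\bigr)=\Psi^{m'}.
\end{equation}
Indeed, for large $l$ an element of $\mathcal B(H^{-l},H^l)$ has a kernel with as
many continuous derivatives as we wish, so its local symbols satisfy any given
finite set of the $S^{m'}$ estimates. An operator in the intersection thus has a
kernel smooth off the diagonal and local symbols in $S^{m'}$.

Every element of $\Psi^m$ is the sum of a smoothing operator and some $\Op(a)$
with $a\in S^m_\Omega$, and conjugation by $S(\lambda)$ preserves smoothing
operators. So we have proved $S(\lambda)\Psi^mS(\lambda)^{-1}\subset\Psi^m$,
together with the formula for the principal symbol.

\smallskip\noindent\textbf{Step 3.}
Let $B\in\Psi^m$. The map $a\mapsto a\circ s(\lambda)^{-1}$ is bijective on
principal symbols of each order. By successive corrections we find, for any $J$,
an $A\in\Psi^m$ with $B-S(\lambda)AS(\lambda)^{-1}\in\Psi^{m-J}$. By Step~1 and
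\eqref{eq:cap}, $S(\lambda)^{-1}BS(\lambda)\in\Psi^m$.
\end{proof}

\section{Proof of Theorems \ref{thm:WF}--\ref{thm:main}}\label{sec:pf}

Write $\kappa_0=\exp(\pi H_{\sqrt{2q}})$.

\begin{proof}[Proof of Theorem~\ref{thm:WF}]
Let $A\in\Psi^0$ and $B=S(\lambda)AS(\lambda)^{-1}$. By
Theorem~\ref{thm:egorov}, $Au$ is smooth if and only if $BS(\lambda)u$ is smooth.
If $a$ is the principal symbol of $A$, then that of $B$ is
$a\circ\kappa_0^{-1}$ modulo $S^{-\delta}$, by Lemma~\ref{lem:s}. So $A$ is
elliptic at $z$ if and only if $B$ is elliptic at $\kappa_0(z)$. Since
$A\mapsto B$ is a bijection of $\Psi^0$, the claim follows from the definition of
the wave front set.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:MZ} and \ref{thm:main}]
The statement about $s(\lambda)$ is Lemma~\ref{lem:s}. By
Theorem~\ref{thm:egorov}, Proposition~\ref{prop:beals} below applies to
$U=S(\lambda)$ and $\kappa=s(\lambda)$. This proves Theorem~\ref{thm:main}. If
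$\mu=1$, then $a\circ s(\lambda)^{-1}$ and $a\circ\kappa_0^{-1}$ represent the
same principal symbol by \eqref{eq:ah}. The proposition then applies with
$\kappa=\kappa_0$ as well, which proves Theorem~\ref{thm:MZ}.
\end{proof}

\appendix
\section{A converse of the Egorov theorem}\label{app}

This appendix involves no scattering theory. The argument is adapted from
\cite[Section 2]{IN2}, and it is included to keep the proof self-contained.

\begin{prop}\label{prop:beals}
Let $\kappa$ be an asymptotically homogeneous canonical transform, and let $U$ be
an isomorphism of all Sobolev spaces on $X$ with $U\Psi^mU^{-1}=\Psi^m$ for all
$m$. Suppose that $A\mapsto UAU^{-1}$ acts on principal symbols by
$a\mapsto a\circ\kappa^{-1}$. Then $U$ is an FIO of order $0$ associated to
$\kappa$.
\end{prop}

\begin{proof}
Let $u$ be the kernel of $U$, and put $\mathcal M=\Psi^0(X\times X)u$. For
cutoffs $\psi,\psi'$ in charts, the functions $\psi U(\psi'e^{-iy\cdot\eta})$ are
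bounded in $L^2$, uniformly in $\eta$. Integrating their squared norms over
$|\eta|\leq t$ and using Plancherel's theorem in $x$, we get
$u\in B_2^{-d/2,\infty}$. Operators of order zero preserve this space
\cite[Corollary B.1.6]{Ho}, so it contains $\mathcal M$. We claim that
\begin{equation}\label{eq:claim}
\Op(f)u\in\mathcal M\quad\text{if }f\in S^1(T^*(X\times X))
\text{ vanishes on }\Lambda_\kappa .
\end{equation}
Since $[\Op(f),\Psi^0]\subset\Psi^0$, the claim gives
$\Op(f)\mathcal M\subset\mathcal M$, and \eqref{eq:fio} follows.

Label the point $(x,\xi,y,-\eta)$ by $z=(x,\xi)$ and $z'=(y,\eta)$, so that
$\Lambda_\kappa=\{z=\kappa z'\}$. Let $A\in\Psi^m$ and $B=UAU^{-1}$ have
principal symbols $a$ and $b$. The identity $BU=UA$ says that
$(B_x-{}^t\!A_y)u=0$. Let $g$ be a symbol of order $1-m$ on $T^*(X\times X)$.
Suppose that on its support $|\eta|\leq C|\xi|$, unless $B$ is a differential
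operator, and $|\xi|\leq C|\eta|$, unless $A$ is one. Then
$\Op(g)(B_x-{}^t\!A_y)$ belongs to $\Psi^1(X\times X)$ and has the principal
symbol
\begin{equation}\label{eq:gen}
g(z,z')\bigl(b(z)-a(z')\bigr).
\end{equation}
This is the usual rule for composition with an operator acting in some of the
variables; see \cite[Theorem 18.1.35]{Ho}, where the number of additional
variables plays no role. So \eqref{eq:claim} holds for the symbols
\eqref{eq:gen}, and it remains to write $f$ as a finite sum of such symbols.

We may assume that $f$ vanishes on a large compact set. By a partition of unity,
homogeneous of degree zero, it is enough to treat three cases, with
$\varepsilon>0$ small.

If $|\xi|\leq2\varepsilon|\eta|$ on $\supp f$, take for $B$ the Laplacian of $h$.
Then $b(z)-a(z')=2q(z)-2q(\kappa z')$ is elliptic of order two on $\supp f$, and
we divide $f$ by it to obtain $g$. If $|\eta|\leq2\varepsilon|\xi|$ on $\supp f$,
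take the Laplacian for $A$ instead.

Finally, suppose $\varepsilon\leq|\xi|/|\eta|\leq1/\varepsilon$ on $\supp f$.
Embed $S^*X$ in the unit sphere of some $\R^J$, and extend this to an embedding
$F=(F_1,\dots,F_J)$ of $T^*X\setminus0$, homogeneous of degree one. The function
$(z'',z')\mapsto f(\kappa z'',z')$ is a symbol of order one, supported where the
two covectors are large and of comparable length. By means of a conic tubular
neighborhood we write it as $\tilde f(Fz'',Fz')$, where
$|\pa^\alpha\tilde f(\Xi)|\leq C_\alpha\jap\Xi^{1-|\alpha|}$ on $\R^{2J}$. Since
$\tilde f(Fz',Fz')=0$, Taylor's formula gives
\[
f(z,z')=\sum_{j=1}^J\bigl(F_j(\kappa^{-1}z)-F_j(z')\bigr)
\int_0^1(\pa_j\tilde f)\bigl(tF\kappa^{-1}z+(1-t)Fz',\,Fz'\bigr)\,dt .
\]
Multiply both sides by a cutoff of order zero which equals $1$ on $\supp f$ and
is supported where $|\xi|$ and $|\eta|$ are large and comparable. The integrals
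then become symbols of order zero, because the argument of $\pa_j\tilde f$ has
length comparable to $|\eta|$. Each term now has the form \eqref{eq:gen}, with
$a=F_j$ near infinity. This proves \eqref{eq:claim}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} R. Beals, Characterization of pseudodifferential operators and
applications. Duke Math. J. \textbf{44} (1977), 45--57.

\bibitem{CW} N. Charalambous, A. Waters, The scattering matrix for the $p$-form
Laplacian on asymptotically conic manifolds. arXiv:2608.22984.

\bibitem{DS} J. J. Duistermaat, I. M. Singer, Order-preserving isomorphisms
between algebras of pseudo-differential operators. Comm. Pure Appl. Math.
\textbf{29} (1976), 39--47.

\bibitem{HJ} A. Hassell, Q. Jia, The scattering map for the Schr\"odinger
operator on curved spaces. arXiv:2601.20225.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
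Operators} III, IV. Springer, 1985.

\bibitem{IN1} K. Ito, S. Nakamura, Time-dependent scattering theory for
Schr\"odinger operators on scattering manifolds. J. London Math. Soc. (2)
\textbf{81} (2010), 774--792. arXiv:0810.1575.

\bibitem{IN2} K. Ito, S. Nakamura, Remarks on the fundamental solution to
Schr\"odinger equation with variable coefficients. Ann. Inst. Fourier
\textbf{62} (2012), 1091--1121. arXiv:0912.4939.

\bibitem{IN3} K. Ito, S. Nakamura, Microlocal properties of scattering matrices
for Schr\"odinger equations on scattering manifolds. Anal. PDE \textbf{6} (2013),
257--286. arXiv:1102.2009.

\bibitem{IS} K. Ito, E. Skibsted, Absence of embedded eigenvalues for Riemannian
Laplacians. Adv. Math. \textbf{248} (2013), 945--962. arXiv:1109.1928.

\bibitem{Ka} T. Kato, Wave operators and similarity for some non-selfadjoint
operators. Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{MZ} R. Melrose, M. Zworski, Scattering metrics and geodesic flow at
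infinity. Invent. Math. \textbf{124} (1996), 389--436.

\bibitem{Na} S. Nakamura, Long-range scattering matrix for Schr\"odinger-type
operators. Anal. PDE \textbf{15} (2022), 1725--1762.

\bibitem{Ni} L. Nirenberg, \emph{Lectures on Linear Partial Differential
Equations}. CBMS Regional Conference Series 17, Amer. Math. Soc., 1973.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics} IV.
Academic Press, 1978.

\bibitem{Va} A. Vasy, Geometric scattering theory for long-range potentials and
metrics. Internat. Math. Res. Notices (1998), no.~6, 285--315.

\end{thebibliography}
\end{document}
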